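\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\epsilon}
\newcommand{\lt}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Co}{Cone}
\DeclareMathOperator{\fd}{fdim}
\DeclareMathOperator{\Fin}{Findim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}

\begin{document}
\title{A Fibonacci bound for derived standardly stratified algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper derived standardly stratified algebra has finite big finitistic dimension on both sides, with bounds depending only on its amplitude and its number of simple modules. For a finite-dimensional algebra with $n$ simple modules, the bound for right modules is $F_{n+3}-3$, where $F_{m}$ is the $m$-th Fibonacci number. We identify finite-dimensional derived quasi-hereditary algebras with the neat algebras of \'Agoston, Dlab and Wakamatsu, and so improve their bound $2^{n}-2$ by an exponential factor. We also construct derived quasi-hereditary algebras whose global dimension grows exponentially in $n$. Finally, we determine the dg algebras that are derived quasi-hereditary for every total order.
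\end{abstract}

\maketitle

\section{Introduction}

A stratification of a finite-dimensional algebra bounds its homological dimensions in terms of the number $n$ of simple modules.
A quasi-hereditary algebra has global dimension at most $2n-2$ \cite{DR89}, and the finitistic dimensions of a standardly stratified algebra satisfy the same bound \cite{AHLU00}.
For the class of neat algebras, which contains the quasi-hereditary ones, the global dimension is at most $2^{n}-2$ \cite{ADW91}.
Some hypothesis is needed for such results.
Algebras with two simple modules can have arbitrarily large finite global dimension (see \cite{H91}), and an algebra of infinite finitistic dimension is given in the recent preprint \cite{O26}.

Adachi and Tsukamoto \cite{AT26} introduced derived standardly stratified algebras, whose standard modules may be complexes.
They called such an algebra derived quasi-hereditary when its standard modules are exceptional.
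They proved standardization and Ringel duality for these algebras, and asked which dg algebras are derived Morita equivalent to one of them.

The purpose of this paper is to supply the homological bounds for this theory.
Let $F_{m}$ be the Fibonacci numbers, with $F_{1}=F_{2}=1$.
For a fixed integer $a\geq 0$, put
\begin{align}
b_{n}:=aF_{n+2}+F_{n+3}-2a-3\quad(n\geq 0).\notag
\end{align}
Our main result is the following. The finitistic dimension $\Fin$ of a dg algebra is defined at the end of this introduction.

\begin{theorem}[Theorems \ref{thm:right} and \ref{thm:left}]
Let $A$ be a proper derived standardly stratified algebra with $n$ derived standard modules, and assume that $H^{r}(A)=0$ for $r<-a$. Then
\begin{align}
\Fin A\leq b_{n}\quad\text{and}\quad\Fin A^{\mathrm{op}}\leq b_{n+1}.\notag
\end{align}
In particular, if $A$ is a finite-dimensional algebra, then every right $A$-module of finite projective dimension has projective dimension at most $F_{n+3}-3$.
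\end{theorem}

It follows that finiteness of both finitistic dimensions is necessary for being derived Morita equivalent to such an algebra (Corollary \ref{cor:morita}).

The proof removes one idempotent at a time, as in \cite{ADW91,FS92,H93}.
Used on its own, this method doubles the bound at each step.
The new point is that two consecutive steps cannot both be extremal.
The top degree contributed by one stratum to a tensor product is a sum of two terms, one for each factor.
We can therefore exchange factors between two tensor products, and this leads to the Fibonacci recursion.

We next show that no polynomial bound is possible, even for finite-dimensional algebras.

\begin{theorem}[Proposition \ref{prop:neat}, Theorem \ref{thm:lower} and Example \ref{ex:five}]
A finite-dimensional algebra is derived quasi-hereditary if and only if it is neat.
The largest global dimension $\gamma(n)$ of such an algebra with $n$ simple modules satisfies
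\begin{align}
2^{\lfloor n/2\rfloor+1}-3\leq\gamma(n)\leq F_{n+3}-3,\notag
\end{align}
and the upper bound is attained for $n\leq 3$.
\end{theorem}

By \cite[Theorem 3.27]{AT26}, a proper connective dg algebra with a directed decomposition is derived quasi-hereditary for every total order.
Our last result gives the converse.

\begin{theorem}[Theorem \ref{thm:orders}]
A proper connective dg algebra $A$ is derived quasi-hereditary for every total order if and only if its indecomposable direct summands, taken up to isomorphism, can be arranged in an exceptional sequence.
\end{theorem}

These results have two limitations.
We do not determine the exponential growth rate of $\gamma(n)$, but only place it between $\sqrt{2}$ and $(1+\sqrt{5})/2$.
Moreover, every argument uses a stratification, so we do not settle any conjecture about arbitrary algebras of finite global dimension, such as the Cartan determinant conjecture.

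\subsection*{Notation and convention}

We work over an arbitrary field $\kk$.
Gradings are cohomological, and paths are composed from left to right.
The letter $A$ denotes a proper connective dg algebra.
By \cite[Remarks 3.5 and 3.25]{AT26} and truncation, we may assume that $A^{r}=0$ for $r>0$, that $H^{0}(A)$ is basic, and that $1=e_{1}+\cdots+e_{n}$ for orthogonal idempotents $e_{i}\in A^{0}$ which are primitive in $H^{0}(A)$.
This replacement does not change the invariants below.
The order is $1<\cdots<n$ unless otherwise stated.
Put
\begin{align}
\e_{j}:=e_{j}+\cdots+e_{n},\quad A_{j}:=\e_{j}A\e_{j},\quad\bar{A}:=H^{0}(A)/\rad H^{0}(A),\notag
\end{align}
where $\e_{n+1}=0$.
The simple right and left modules at $i$, over $A$ or over a corner of $A$, are denoted by $S_{i}$ and $S'_{i}$.

A dg module is \emph{bounded} if its cohomology lies in finitely many degrees. The cohomology need not be finite-dimensional.
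The \emph{top degree} of a complex $X$ is
\begin{align}
s(X):=\sup\{r\mid H^{-r}(X)\neq 0\},\notag
\end{align}
so that $s(0)=-\infty$.
For a triangle $X\to Y\to Z\to X[1]$, we use without mention the inequalities
\begin{gather}
s(Y)\leq\max\{s(X),s(Z)\},\qquad s(Z)\leq\max\{s(Y),s(X)+1\},\notag\\
s(X)\leq\max\{s(Y),s(Z)-1\}.\notag
\end{gather}
For a bounded right dg module $M$, put $\fd M:=s(M\lt_{A}\bar{A})$.
If $M$ has finite-dimensional total cohomology, then $\fd M<\infty$ if and only if $M\in\per A$, as one sees from a minimal resolution.
We define $\gldim A:=\fd\bar{A}$ and
\begin{align}
\Fin A:=\sup\{\fd M\mid M\text{ is bounded},\ s(M)\leq 0,\ \fd M<\infty\}.\notag
\end{align}
For a nonzero module $M$ over a finite-dimensional algebra, $\fd M$ is the projective dimension.
In this case $\gldim A$ is the usual global dimension, and $\Fin A$ bounds the usual big finitistic dimension.

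\section{Finitistic dimension}

This section contains the proof of the upper bounds.
We use the following description of derived standardly stratified algebras.

\begin{proposition}[{\cite[Proposition 3.12 and Theorem 3.14]{AT26}}]\label{prop:AT}
The dg algebra $A$ is derived standardly stratified if and only if $e_{j}A\e_{j+1}\in\per A_{j+1}$ for all $j$.
In this case, its derived standard modules are
\begin{align}\label{eq:delta}
\Delta(j)=\Co(e_{j}A\e_{j+1}\lt_{A_{j+1}}\e_{j+1}A\to e_{j}A).
\end{align}
\end{proposition}

In particular, if $A$ is derived standardly stratified, then so is each $A_{j}$.

\subsection{Top degrees of tensor products}

We first compute the contribution of a single stratum to a tensor product.
The second part of the next lemma is the socle argument familiar from the Auslander--Buchsbaum formula.

\begin{lemma}\label{lem:top}
Let $I$ be a nonempty set of vertices, and let $X$ be a bounded left dg $A$-module such that $e_{i}X$ is acyclic for all $i\notin I$.
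Let $M$ be a right dg $A$-module such that $\mu:=\max_{i\in I}s(M\lt_{A}S'_{i})<\infty$.
Then the following statements hold.
\begin{enumerate}
\item $s(M\lt_{A}X)\leq\mu+s(X)$.
\item If $I$ has one element, then equality holds in (1).
\end{enumerate}
The same is true with left and right interchanged.
\end{lemma}
\begin{proof}
(1) Truncations and radical filtrations express $X$ as a finite iterated extension of objects $Z[r]$, where $r\leq s(X)$ and $Z$ is a direct sum of modules $S'_{i}$ with $i\in I$.
The assertion follows because tensor products commute with direct sums.

(2) By (1), we may assume that $\mu$ and $t:=s(X)$ are integers.
Choose a simple submodule $S'$ of $H^{-t}(X)$.
It gives a triangle $S'[t]\to X\to X'\to S'[t+1]$ with $s(X')\leq t$.
By (1), we have $H^{-\mu-t-1}(M\lt_{A}X')=0$.
Hence the nonzero space $H^{-\mu}(M\lt_{A}S')$ embeds in $H^{-\mu-t}(M\lt_{A}X)$.
\end{proof}

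Put $\e:=\e_{2}$, $B:=A_{2}$, $U:=e_{1}A\e$ and $V:=\e Ae_{1}$.
Consider the dg $A$-bimodule
\begin{align}
R:=\Co(A\e\lt_{B}\e A\to A).\notag
\end{align}
Both $\e R$ and $R\e$ are acyclic, and $H^{0}(R)$ is the quotient of $H^{0}(A)$ by the ideal generated by $\e$.
Thus $s(R)\geq 0$.
For a right dg module $M$ and a left dg module $N$, we have a triangle
\begin{align}\label{eq:layer}
M\e\lt_{B}\e N\to M\lt_{A}N\to M\lt_{A}R\lt_{A}N\to(M\e\lt_{B}\e N)[1]
\end{align}
and quasi-isomorphisms of complexes
\begin{align}\label{eq:cones}
\begin{split}
M\lt_{A}R&\simeq\Co(M\e\lt_{B}V\to Me_{1}),\\
R\lt_{A}N&\simeq\Co(U\lt_{B}\e N\to e_{1}N),\\
R&\simeq\Co(U\lt_{B}V\to e_{1}Ae_{1}).
\end{split}
\end{align}
Define $\mu(M):=s(M\lt_{A}S'_{1})$ and $\nu(N):=s(R\lt_{A}N)$.

\begin{lemma}\label{lem:layer}
Assume that $U\in\per B$.
Let $M$ and $N$ be bounded, with $\fd M<\infty$.
Then the following statements hold.
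\begin{enumerate}
\item The dg $B$-module $M\e$ satisfies $\fd M\e<\infty$.
\item $s(M\lt_{A}R\lt_{A}N)=\mu(M)+\nu(N)$. In particular, $s(M\lt_{A}R)=\mu(M)+s(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The right dg $B$-module $A\e=U\oplus B$ is perfect, so $A\e\lt_{B}\bar{B}$ is bounded.
Apply Lemma \ref{lem:top}(1) to $M\e\lt_{B}\bar{B}\simeq M\lt_{A}(A\e\lt_{B}\bar{B})$.

(2) As a right dg $A$-module, $R$ is perfect. Hence $R\lt_{A}N$ is bounded.
Since $\e R$ is acyclic, Lemma \ref{lem:top}(2) applies with $I=\{1\}$.
The last assertion is the case $N=A$.
\end{proof}

\subsection{Right modules}

For the rest of this section, $A$ is derived standardly stratified and $s(A)\leq a$.
The numbers $b_{n}$ satisfy
\begin{align}\label{eq:rec}
b_{0}=-a-1,\quad b_{1}=0,\quad b_{n}=b_{n-1}+b_{n-2}+2a+3\quad(n\geq 2).
\end{align}
It follows that $b_{n}\geq b_{n-1}+a+1$ for all $n\geq 1$.

\begin{theorem}\label{thm:right}
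Let $M$ be a bounded right dg $A$-module with $\fd M<\infty$, and let $N$ be a bounded left dg $A$-module. Then
\begin{align}
s(M\lt_{A}N)\leq b_{n}+s(M)+s(N).\notag
\end{align}
In particular, $\Fin A\leq b_{n}$.
\end{theorem}
\begin{proof}
After shifting, it suffices to prove $s(M\lt_{A}N)\leq b_{n}$ when $s(M),s(N)\leq 0$.
We use induction on $n$.
For $n=0$, all modules vanish.
For $n=1$, we have $R=A$, and Lemma \ref{lem:layer}(2) gives $s(M\lt_{A}N)=s(M)-s(A)+s(N)\leq 0$.

Let $n\geq 2$. Put $r:=s(R)$, which is a nonnegative integer, and
\begin{align}
w:=s(M\e\lt_{B}\e N),\quad x:=s(M\e\lt_{B}V),\quad y:=s(U\lt_{B}\e N),\quad z:=s(U\lt_{B}V).\notag
\end{align}
By Lemma \ref{lem:layer}(1), the induction hypothesis applies to $M\e$ as well as to $U$.
Together with the last line of \eqref{eq:cones}, it gives
\begin{align}\label{eq:four}
w\leq b_{n-1},\qquad x,y\leq b_{n-1}+a,\qquad z\leq\max\{a,r-1\}.
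\end{align}
By \eqref{eq:layer} and Lemma \ref{lem:layer}(2), it remains to show that $\mu(M)+\nu(N)\leq b_{n}$.
The same lemma and \eqref{eq:cones} give
\begin{align}
\mu(M)+\nu(N)\leq\max\{x+1,0\}+\max\{y+1,0\}-r.\notag
\end{align}
If $x<0$ or $y<0$, then the right-hand side is at most $b_{n-1}+a+1\leq b_{n}$.
Otherwise, by \eqref{eq:rec}, it is enough to prove
\begin{align}\label{eq:goal}
x+y\leq b_{n-1}+b_{n-2}+2a+1+r.
\end{align}
This follows from \eqref{eq:four} if $x\leq b_{n-2}+a$ or $y\leq b_{n-2}+a$.
We may therefore assume that $x,y>b_{n-2}+a$.

We now remove the second vertex.
Let $\mu'$ and $\nu'$ be the analogues of $\mu$ and $\nu$ for $B$.
For $K\in\{M\e,U\}$ and $L\in\{\e N,V\}$, the triangle \eqref{eq:layer} for $B$ has the form
\begin{align}
K\e_{3}\lt_{A_{3}}\e_{3}L\to K\lt_{B}L\to C(K,L)\to(K\e_{3}\lt_{A_{3}}\e_{3}L)[1].\notag
\end{align}
Lemma \ref{lem:layer} and the induction hypothesis for $A_{3}$ give
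\begin{align}
s(C(K,L))=\mu'(K)+\nu'(L),\qquad s(K\e_{3}\lt_{A_{3}}\e_{3}L)\leq b_{n-2}+s(K)+s(L).\notag
\end{align}
Since $x,y>b_{n-2}+a$, the pairs $(M\e,V)$ and $(U,\e N)$ yield
\begin{align}
x\leq\mu'(M\e)+\nu'(V),\qquad y\leq\mu'(U)+\nu'(\e N).\notag
\end{align}
The other two pairs, together with \eqref{eq:four}, yield
\begin{align}
\mu'(M\e)+\nu'(\e N)&\leq\max\{w,\,b_{n-2}+1\}\leq b_{n-1},\notag\\
\mu'(U)+\nu'(V)&\leq\max\{z,\,b_{n-2}+2a+1\}\leq b_{n-2}+2a+1+r.\notag
\end{align}
In the last step we used $b_{n-2}+2a+1\geq a\geq 0$ and $r\geq 0$.
The same four numbers $\mu'(M\e)$, $\mu'(U)$, $\nu'(\e N)$ and $\nu'(V)$ occur in the last two displays.
Adding the inequalities proves \eqref{eq:goal}.

The bound on $\Fin A$ is the case $N=\bar{A}$.
\end{proof}

\subsection{Left modules}

The condition in Proposition \ref{prop:AT} is one-sided, and Lemma \ref{lem:layer}(1) is not available for left modules.
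We treat them by means of the derived standard modules.

\begin{theorem}\label{thm:left}
We have $\Fin A^{\mathrm{op}}\leq b_{n+1}$.
\end{theorem}
\begin{proof}
Let $N$ be a bounded left dg module with $s(N)\leq 0$ such that $t_{j}:=s(S_{j}\lt_{A}N)<\infty$ for all $j$.
Applying Theorem \ref{thm:right} over $A_{j+1}$ to \eqref{eq:delta}, we obtain
\begin{align}\label{eq:deltabound}
s(\Delta(j)\lt_{A}N)\leq b_{n-j}+a+1,\qquad s(\Delta(j))\leq c_{j}:=b_{n-j}+2a+1.
\end{align}
Put $t_{<j}:=\max_{i<j}t_{i}$, with $t_{<1}=-\infty$. We claim that
\begin{align}\label{eq:claim}
t_{j}\leq\max\{b_{n-j}+a+1,\ t_{<j}+c_{j}+1\}.
\end{align}

Assume that $t_{j}>t_{<j}+c_{j}+1$.
The total cohomology of $\Delta(j)$ has finite length, its composition factors are among $S_{1},\ldots,S_{j}$, and $r:=s(\Delta(j)e_{j})\geq 0$.
Refine the truncation filtration of $\Delta(j)$ by composition series, and cut it at the first occurrence of $S_{j}$.
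This gives triangles
\begin{align}
X'\to X\to S_{j}[r]\to X'[1]\quad\text{and}\quad X\to\Delta(j)\to X''\to X[1].\notag
\end{align}
Here $X'$ is an iterated extension of objects $S_{i}[d]$ with $i<j$ and $d\leq c_{j}$, while $X''$ is an iterated extension of such objects and of objects $S_{j}[d]$ with $d\leq r$.
Put $m:=t_{j}+r$.
Then $s(X'\lt_{A}N)<m-1$ and $s(X''\lt_{A}N)\leq m$.
Hence $H^{-m}(X\lt_{A}N)$ surjects onto $H^{-t_{j}}(S_{j}\lt_{A}N)\neq 0$ and embeds in $H^{-m}(\Delta(j)\lt_{A}N)$.
By \eqref{eq:deltabound}, we have $t_{j}\leq m\leq b_{n-j}+a+1$, which proves \eqref{eq:claim}.

For $j\geq 2$, the recursion \eqref{eq:rec} gives $0<c_{j}+1\leq b_{n-j+2}-b_{n-j+1}$.
Thus $\sum_{j=2}^{n}(c_{j}+1)\leq b_{n}$.
By \eqref{eq:claim} and induction on $j$, every $t_{j}$ is at most $b_{n-1}+a+1+b_{n}\leq b_{n+1}$.
\end{proof}

Finiteness passes to the whole derived Morita equivalence class.

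\begin{corollary}\label{cor:morita}
Let $\Gamma$ be a proper connective dg algebra which is derived Morita equivalent to a proper derived standardly stratified algebra.
Then $\Fin\Gamma$ and $\Fin\Gamma^{\mathrm{op}}$ are finite.
\end{corollary}
\begin{proof}
Choose mutually inverse dg bimodules ${}_{\Gamma}X_{A}$ and ${}_{A}Y_{\Gamma}$, where $A$ is derived standardly stratified.
They are perfect on each side.
Hence tensoring with either of them preserves boundedness and raises top degrees by at most a constant $c$.
Let $M$ be a bounded right dg $\Gamma$-module with $s(M)\leq 0$ and $\fd M<\infty$.
Since $X\lt_{A}\bar{A}$ is bounded, Lemma \ref{lem:top}(1) gives $\fd(M\lt_{\Gamma}X)<\infty$.
By Theorem \ref{thm:right},
\begin{align}
\fd M=s\bigl((M\lt_{\Gamma}X)\lt_{A}(Y\lt_{\Gamma}\bar{\Gamma})\bigr)\leq b_{n}+2c.\notag
\end{align}
For left modules, argue in the same way with Theorem \ref{thm:left} and Lemma \ref{lem:top}(1).
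\end{proof}

\section{Derived quasi-hereditary algebras}

We now turn to algebras of finite global dimension.
We relate derived quasi-hereditary algebras to neat algebras, give lower bounds, and study the dependence on the order.

\subsection{Neat algebras}

Following \cite{ADW91}, a finite-dimensional algebra is \emph{neat} with respect to $1<\cdots<n$ if $\Ext^{r}_{A_{j}}(S_{j},S_{j})=0$ for all $j$ and all $r>0$.
By $\kk$-duality, this is condition (3) below.

\begin{proposition}\label{prop:neat}
For a proper connective dg algebra $A$, the following statements are equivalent.
\begin{enumerate}
\item $A$ is derived quasi-hereditary.
\item $\gldim A_{j}<\infty$ for all $j$.
\item $s(S_{j}\lt_{A_{j}}S'_{j})=0$ for all $j$.
\end{enumerate}
In this case, $R\cong S_{1}$ as a right dg module, and $\gldim A\leq b_{n}$ whenever $s(A)\leq a$.
\end{proposition}
\begin{proof}
We first show that $R\cong S_{1}$ if and only if $s(S_{1}\lt_{A}S'_{1})=0$.
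Since $\e S'_{1}=0$, we have $R\lt_{A}S'_{1}\simeq S'_{1}$, which gives the ``only if'' part.
Conversely, suppose that $s(S_{1}\lt_{A}S'_{1})=0$.
Then $-\lt_{A}S'_{1}$ is an exact functor on modules whose composition factors are all $S_{1}$, and it preserves dimensions because $H^{0}(A)$ is basic.
By truncating $R$, we get $\dim H^{r}(R)=\dim H^{r}(R\lt_{A}S'_{1})$ for all $r$. Hence $R\cong S_{1}$.

Let $R_{j}$ be the analogue of $R$ for $A_{j}$, and define $\Delta(j)$ by \eqref{eq:delta}.
We have
\begin{align}
\RHom_{A}(\Delta(j),\Delta(j))\simeq\Delta(j)e_{j}\simeq R_{j},\notag
\end{align}
and the endomorphism algebra of $\Delta(j)$ is $H^{0}(R_{j})$.
Thus $\Delta(j)$ is exceptional if and only if $R_{j}\cong S_{j}$, that is, if and only if (3) holds at $j$.
This proves (1)$\Rightarrow$(3).

(3)$\Rightarrow$(2): By induction, we may assume that $\gldim A_{j}<\infty$ for $j\geq 2$.
Then $U\in\per B$, so $S_{1}\cong R$ is perfect.
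For $i>1$, the object $S_{i}\e\lt_{B}\e A$ is perfect.
The cone of its map to $S_{i}$ has total cohomology of finite length, with all composition factors $S_{1}$.
Hence $S_{i}$ is perfect.

(2)$\Rightarrow$(1): By Proposition \ref{prop:AT}, $A$ is derived standardly stratified.
Since $S_{1}\lt_{A}R\simeq S_{1}$, Lemma \ref{lem:layer}(2) gives $\mu(S_{1})+s(R)=0$.
Both summands are nonnegative, so $\mu(S_{1})=0$.
The same argument applies to each $A_{j}$. Hence every $\Delta(j)$ is exceptional.

The bound on $\gldim A$ is Theorem \ref{thm:right} with $M=N=\bar{A}$.
\end{proof}

\subsection{Exponential growth}

Our examples are trivial extensions.
Let $\Lambda$ be a finite-dimensional algebra, let $W$ be a finite-dimensional $\Lambda$-bimodule, and put $A:=\Lambda\ltimes W$.
For a right $\Lambda$-module $M$ and a left $\Lambda$-module $N$, regarded as $A$-modules, we have
\begin{align}\label{eq:trivial}
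M\lt_{A}N\simeq\bigoplus_{p\geq 0}\bigl(M\lt_{\Lambda}\underbrace{W\lt_{\Lambda}\cdots\lt_{\Lambda}W}_{p}\lt_{\Lambda}N\bigr)[p].
\end{align}
This is well known (cf.\ \cite{PR73}).
To see it, replace $W$ by a projective bimodule resolution and $M$ by a projective $\Lambda$-resolution, and use the normalized bar resolution relative to $\Lambda$.
After tensoring with $N$, all bar differentials vanish, since $W$ acts by zero on $M$, $W$ and $N$.

A \emph{$(c,d)$-system} over an algebra $B$ consists of finite-dimensional right modules $M_{1},\ldots,M_{c}$ and left modules $N_{1},\ldots,N_{c}$ such that
\begin{align}
s(M_{i}\lt_{B}N_{i})=d\ \text{ for all }i,\qquad M_{i}\lt_{B}N_{j}\simeq 0\ \text{ for }i\neq j.\notag
\end{align}

\begin{theorem}\label{thm:lower}
For all $m,c\geq 1$, there is a finite-dimensional derived quasi-hereditary algebra with $2m$ simple modules which has a $(c,2^{m+1}-3)$-system.
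In particular, $\gamma(n)\geq 2^{\lfloor n/2\rfloor+1}-3$.
\end{theorem}
\begin{proof}
Let $K$ be the Kronecker algebra, which is neat for either order.
Choose simple regular right $K$-modules $X_{1},\ldots,X_{c}$ at distinct closed points of the projective line, and let $Y_{i}$ be the $\kk$-dual of $X_{i}$.
The complex $X_{i}\lt_{K}Y_{j}$ is dual to $\RHom_{K}(X_{i},X_{j})$, so these modules form a $(c,1)$-system.
This proves the case $m=1$.

Let $B$ be a neat algebra with a $(2c,d)$-system $(M_{i},N_{i})$.
Define a $K$-$B$-bimodule $W'$, a $B$-$K$-bimodule $W''$ and an algebra $A$ by
\begin{align}
W':=\bigoplus_{i=1}^{c}Y_{i}\otimes_{\kk}M_{c+i},\quad W'':=\bigoplus_{i=1}^{c}N_{i}\otimes_{\kk}X_{i},\quad A:=(K\times B)\ltimes(W'\oplus W'').\notag
\end{align}
Then $W'\lt_{B}W''\simeq 0$.
Number the vertices of $K$ by $1,2$, and place the vertices of $B$ after them.
If $M$ and $N$ are $K$-modules, then all terms of \eqref{eq:trivial} with $p>0$ vanish.
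Hence $s(S_{1}\lt_{A}S'_{1})=0$.
The same argument applies to the vertex $2$ of $A_{2}=(\kk\times B)\ltimes(e_{2}W'\oplus W''e_{2})$.
Since $A_{3}=B$, the algebra $A$ is neat.

For $1\leq i,j\leq c$, only the term $p=2$ of \eqref{eq:trivial} contributes to $M_{i}\lt_{A}N_{c+j}$. Thus
\begin{align}
M_{i}\lt_{A}N_{c+j}\simeq(M_{i}\lt_{B}N_{i})\otimes_{\kk}(X_{i}\lt_{K}Y_{j})\otimes_{\kk}(M_{c+j}\lt_{B}N_{c+j})[2].\notag
\end{align}
Therefore $(M_{i},N_{c+i})_{1\leq i\leq c}$ is a $(c,2d+3)$-system over $A$, and the first assertion follows by induction on $m$.

An algebra with a $(c,d)$-system has global dimension at least $d$.
This gives the bound for even $n$. For odd $n$, take the product with $\kk$.
\end{proof}

The upper bounds for $n=1,2,3$ are $0,2,5$. The first is attained by $\kk$, and the other two by the following example.

\begin{example}\label{ex:five}
Let $B$ be given by arrows $u_{1},u_{2}\colon 2\to 3$ and $v\colon 3\to 2$, with relations $vu_{1}=vu_{2}=0$.
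Then $\rad(e_{2}B)\cong(e_{3}B)^{\oplus 2}$ and $\rad(e_{3}B)\cong S_{2}$.
Hence $B$ is neat and $\gldim B=2$.

Put $M:=e_{2}B/u_{2}B$.
Let $N$ be the left module with $e_{2}N=e_{3}N=\kk$ on which $u_{2}$ acts by $1$, while $u_{1}$ and $v$ act by $0$.
The minimal projective resolutions of $M$ and $S_{3}$ give
\begin{align}
M\lt_{B}N\simeq 0,\qquad s(M\lt_{B}S'_{3})=1,\qquad s(S_{3}\lt_{B}N)=2.\notag
\end{align}
By \eqref{eq:trivial}, the algebra $A:=(\kk\times B)\ltimes(M\oplus N)$ is neat, and $s(S_{3}\lt_{A}S'_{3})=2+1+2$.
Hence $\gldim A=5$ by Proposition \ref{prop:neat}.
\end{example}

\subsection{Dependence on the order}

The algebras that are quasi-hereditary for every total order are the hereditary ones \cite{DR89}.
We finish with the derived version of this result.
When the objects $e_{i}A$ have endomorphism algebra $\kk$, the implication (3)$\Rightarrow$(1) below is \cite[Theorem 3.27]{AT26}.

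\begin{theorem}\label{thm:orders}
For a proper connective dg algebra $A$, the following statements are equivalent.
\begin{enumerate}
\item $A$ is derived quasi-hereditary for every total order on $\{1,\ldots,n\}$.
\item $\gldim eAe<\infty$ for every sum $e$ of distinct idempotents $e_{i}$.
\item The objects $e_{i}A$ can be arranged in an exceptional sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Leftrightarrow$(2): This follows from Proposition \ref{prop:neat}.

For the remaining implications, let $Q$ be the quiver with an arrow $i\to j$ whenever $i\neq j$ and $e_{i}Ae_{j}$ is not acyclic.
Condition (3) says that every $e_{i}A$ is exceptional and that $Q$ has no oriented cycle.

(3)$\Rightarrow$(2): Condition (3) passes to corners, so we may take $e=1$.
The cocone of $e_{i}A\to S_{i}$ is a finite iterated extension of shifts of modules $S_{j}$ for which $Q$ has an arrow $i\to j$.
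Induction along $Q$ shows that every $S_{i}$ is perfect.

(2)$\Rightarrow$(3): Applying Proposition \ref{prop:neat} to $e_{i}Ae_{i}$, we see that each $e_{i}A$ is exceptional.
Suppose that $Q$ has an oriented cycle, and pass to the corner on a shortest one.
We may then assume that $Q$ is the cycle $1\to 2\to\cdots\to n\to 1$, with $n\geq 2$.
By Proposition \ref{prop:neat}, we have $R\cong S_{1}$, so $e_{1}Ae_{1}\to e_{1}Re_{1}$ is a quasi-isomorphism.
Hence $U\lt_{B}V\simeq 0$ by \eqref{eq:cones}.

We show by descending induction that $S_{i}\lt_{B}V\not\simeq 0$ for $2\leq i\leq n$.
For $i=n$, we have $S_{n}\cong e_{n}B$ and $e_{n}V\not\simeq 0$.
For $i<n$, the cocone $X$ of $e_{i}B\to S_{i}$ is nonzero, and its cohomology is supported at the vertex $i+1$.
Since $e_{i}V\simeq 0$, we have $S_{i}\lt_{B}V\simeq(X\lt_{B}V)[1]$.
This is nonzero by Lemma \ref{lem:top}(2), which applies because $\gldim B<\infty$.

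Finally, $U$ is nonzero and its cohomology is supported at the vertex $2$.
Lemma \ref{lem:top}(2) therefore gives $U\lt_{B}V\not\simeq 0$, a contradiction.
\end{proof}

\end{document}
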